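# On the final state of scale-invariant black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quadratic scale-invariant gravity with a non-minimally coupled scalar has two families of Schwarzschild–de Sitter black holes. Linear perturbations and a comparison of Euclidean actions suggest that one decays into the other. We treat the full non-linear equations in spherical symmetry. For non-minimal coupling $0<\xi\le 3/2$ and arbitrary positive values of the other couplings, we prove that there is no static hair, and that every solution in an explicit class of arbitrarily large data settles down to a Schwarzschild–de Sitter black hole. An inequality between the two initial horizon radii forces the final state onto the stable branch. In an explicit range of parameters, it follows that arbitrarily small perturbations carry the unstable black hole into a stable one by classical evolution.

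## 1 Introduction

An action built from $R^2$, a coupling $\phi^2R$ and a quartic potential contains no dimensionful constant. Rinaldi and Vanzo [1] showed that it nevertheless generates a mass scale. Its homogeneous solutions flow from an unstable de Sitter point with $\phi=0$ to a stable one with $\phi\neq0$, and this flow gives a viable model of inflation [2].

Boudet, Rinaldi and Silveravalle [3] associated a family of Schwarzschild–de Sitter (SdS) black holes with each fixed point. They found growing linear perturbations on the first family and none on the second. They also argued for a transition between the two by comparing Euclidean actions, under several prescriptions for matching the initial and final parameters. Neither method determines the end point of an actual solution.

Related questions have been studied in General Relativity. Black holes in a rolling scalar field have been described in slow-roll perturbation theory [4, 5], where both horizons are found to grow. Static hair is excluded for convex potentials [6, 7], but was found numerically for a double well [7], which is the shape relevant here. On the rigorous side, Hintz and Vasy [8] proved the stability of slowly rotating Kerr–de Sitter black holes under small vacuum perturbations. Hintz [9] recently proved mode stability for linear Klein–Gordon fields, in a range of masses, on all subextremal Kerr–de Sitter backgrounds. For a self-gravitating massless scalar, convergence is known for small data near de Sitter space [10], and for large data when $\Lambda=0$ [11, 12]. We know of no large-data convergence theorem for a black hole coupled to a scalar with a strictly positive potential.

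Our purpose is to prove such a theorem and to use it to establish the transition proposed in [3]. We use the Bondi formulation of [10, 11], the monotonicity of trapping horizons [13], and the red-shift mechanism of [12]. The main new ingredients are a red-shift estimate that needs no prior bound on the potential, and an identity that excludes hair for a non-convex potential.

Sec. 2 sets up the equations and Sec. 3 classifies the static solutions. In Sec. 4 we state and prove the convergence theorem, and in Sec. 5 we apply it to the two families of black holes. Sec. 6 lists what remains open. Some algebra is collected in Appendix A.

## 2 Scale-invariant gravity in spherical symmetry

The model is defined by

$$
\mathcal I=\int d^4x\sqrt{-g}\left[\frac{\alpha}{36}R^2+\frac{\xi}{6}\phi^2R-\frac12(\partial\phi)^2-\frac\lambda4\phi^4\right],\qquad \alpha,\xi,\lambda>0. \tag{2.1}
$$

### 2.1 Einstein frame

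In the variables of [2, 3], with the redundant mass parameter set to one, the Lagrangian is

$$
\frac{\mathcal L}{\sqrt{-g}}=\frac R2-\frac12(\partial\zeta)^2-3\cosh^2\!\Big(\frac{\zeta}{\sqrt6}\Big)(\partial\rho)^2-U(\zeta), \tag{2.2}
$$

where

$$
U=\Lambda_u(1-4\xi x+4\Omega x^2),\qquad x=\sinh^2\frac{\zeta}{\sqrt6},\qquad \Lambda_u=\frac{9}{4\alpha},\qquad \Omega=\alpha\lambda+\xi^2 .
$$

The Jordan metric is $3e^{-2\rho}\cosh^2(\zeta/\sqrt6)\,g$, and $\phi=\sqrt2\,e^\rho\tanh(\zeta/\sqrt6)$. Scale transformations shift $\rho$. All radii and masses below refer to the Einstein frame.

The critical points of $U$ are a maximum at $\zeta=0$ and two minima $\pm\zeta_s$, at $x=\xi/2\Omega$. The minimum value is $\Lambda_s=\alpha\lambda\Lambda_u/\Omega$. We will use the properties

$$
U\ge\Lambda_s>0,\qquad |U_\zeta|\le CU,\qquad U\to\infty\ \text{ as }|\zeta|\to\infty, \tag{2.3}
$$

and the Nariai and de Sitter radii of the stable vacuum,

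$$
r_N=\Lambda_s^{-1/2},\qquad L=\sqrt3\,r_N .
$$

Throughout, $c$ and $C$ denote positive constants that may depend on the couplings and the data, but not on time.

We regard $\Phi=(\zeta,\rho)$ as a map into the plane with metric $d\zeta^2+6\cosh^2(\zeta/\sqrt6)\,d\rho^2$. Vectors are written in the orthonormal frame along $\partial_\zeta,\partial_\rho$. Then $\nabla U=(U_\zeta,0)$, and the covariant derivative along a spacetime vector $X$ is

$$
\nabla_XV=X(V)+\gamma\,(X\Phi)_2\,V^\perp,\qquad V^\perp=(-V_2,V_1),\qquad \gamma=\frac{\tanh(\zeta/\sqrt6)}{\sqrt6}. \tag{2.4}
$$

In particular, $|X(|V|)|\le|\nabla_XV|$.

### 2.2 Field equations in Bondi coordinates

We write the metric as

$$
ds^2=-A^2f\,du^2-2A\,du\,dr+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad A=e^\beta,\qquad h=Af,
$$

with $f$ and $\beta$ functions of $(u,r)$. The surfaces of constant $u$ are outgoing light cones. The ingoing rays are the integral curves of $D=\partial_u-\frac h2\partial_r$. Reparametrizing $u$ adds a function of $u$ to $\beta$. Define

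$$
P=\partial_r\Phi,\qquad Q=rD\Phi,\qquad k=\frac{r^2U-1}{2r}.
$$

The field equations, derived in Appendix A, are

$$\partial_r\beta=\tfrac12 r|P|^2, \tag{2.5a}$$

$$\partial_r(rh)=A(1-r^2U), \tag{2.5b}$$

$$D(rf)=Ak\,rf+|Q|^2/A, \tag{2.5c}$$

$$\nabla_DP=-AkP-Q/r^2-\tfrac12A\nabla U, \tag{2.5d}$$

$$\nabla_rQ=\tfrac12hP-\tfrac12rA\nabla U. \tag{2.5e}$$

On an outgoing cone, the first two give the constraint

$$
\frac{d(rf)}{dr}=1-r^2U-\frac12r^2f\left|\frac{d\Phi}{dr}\right|^2. \tag{2.6}
$$

By (2.5c), the same constraint holds on an ingoing cone parametrized by $r$.

Finally, let

$$
\chi=r^2Ah,\qquad B=\frac{\partial_r\chi}{r^2A}=\frac12rh|P|^2-2Ak+\frac hr .
$$

In Appendix A we show that

$$
\partial_r\left(2\partial_u\beta-B\right)=2AU+\frac{2h}{r^2}-\frac2r\,P\cdot Q. \tag{2.7}
$$

This identity will give both the no-hair theorem and the final area of the black hole.

## 3 Static solutions

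The black holes of [3] have constant $\Phi$, $\beta=0$ and $f=1-2m/r-\Lambda r^2/3$. The *unstable* branch has $(\zeta,\Lambda)=(0,\Lambda_u)$, and the *stable* branch has $(\zeta,\Lambda)=(\pm\zeta_s,\Lambda_s)$. Their horizon radii satisfy

$$
r_b<\Lambda^{-1/2}<r_c,\qquad r_b^2+r_br_c+r_c^2=\frac3\Lambda . \tag{3.1}
$$

Any other static solution would be a competing final state, so we first rule these out.

### 3.1 Solutions with a cosmological horizon

For a static solution, $r^2h\cosh^2(\zeta/\sqrt6)\rho'$ is constant, where a prime denotes $d/dr$. A regular horizon therefore forces $\rho$ to be constant, in agreement with [3]. Then $P=(\zeta',0)$ and $Q=-\frac12rhP$. With $W=rh$ and $J=r^2h\zeta'$, the equations reduce to

$$
\zeta'=\frac{J}{rW},\qquad \beta'=\frac r2\zeta'^2,\qquad W'=A(1-r^2U),\qquad J'=r^2AU_\zeta, \tag{3.2}
$$

and (2.7) becomes

$$
B'=-A\left(2U+\frac{2f}{r^2}+f\zeta'^2\right). \tag{3.3}
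$$

Given $r_c>r_N$ and $\zeta_0\in\mathbb R$, there is a unique smooth solution near $r_c$ with $\zeta=\zeta_0$ and $\beta=h=0$ at $r_c$. To see this, write

$$
\zeta'(r)=\frac{\langle r^2AU_\zeta\rangle}{r\,\langle A(1-r^2U)\rangle},
$$

where $\langle\cdot\rangle$ is the average between $r_c$ and $r$. The denominator stays away from zero because $r_c^2U(\zeta_0)>1$. Integrating this equation and the one for $\beta$ defines a contraction on continuous pairs $(\zeta,\beta)$ near $(\zeta_0,0)$, on a short interval. Averaging preserves $C^j$ regularity, so the fixed point is smooth.

Let $I\subset(0,\infty)$ be the largest open interval to which this solution extends with $h\ne0$ away from $r_c$. Set $r_b=\inf I$. On $(r_b,r_c)$ we have $h>0$ and $A\le1$. The solution could be singular at $r_b$, but two bounds, which the dynamics will supply, prevent this.

**Lemma 1.** *Suppose that $r_b>0$ and that $f\le1$ on $(r_b,r_c)$. Then $r_b$ is a regular horizon: as $r\downarrow r_b$, we have $h\to0$, the functions $\zeta,\beta,B$ have finite limits, and $\zeta'$ is bounded.*

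*Proof.* Integrating (2.6) gives

$$
\int_{r_b}^{r_c}r^2\left(U+\tfrac12f\zeta'^2\right)dr\le r_c. \tag{3.4}
$$

By (2.3), the derivatives $W'$, $J'$ and $B'$ are then integrable. So $W,J,B$ have finite limits $W_0,J_0,B_0$ at $r_b$.

If $W_0>0$, then $\zeta'$ is bounded and (3.2) continues past $r_b$, contrary to its definition. Hence $W_0=0$, and $W'\le1$ gives $W\le r-r_b$. It follows that

$$
f\zeta'^2=\frac{J^2}{r^3AW}\ge\frac{J^2}{r^3(r-r_b)},
$$

so (3.4) forces $J_0=0$.

In the variable $\tau=\int_{r_b}^rr^2A\,dr$ we have

$$
\frac{d\chi}{d\tau}=B,\qquad \frac{dJ}{d\tau}=U_\zeta,\qquad \frac{d\zeta}{d\tau}=\frac{J}{r^2\chi}.
$$

The function $\chi$ is positive and tends to zero at $\tau=0$, while $B$ is strictly decreasing. Thus $B_0>0$, and $\chi\ge c\tau$ for small $\tau$.

Since $J\to0$, we get $\zeta=o(|\log\tau|)$. The potential grows at most exponentially, so $U_\zeta=O(\tau^{-1/2})$ and $J=O(\tau^{1/2})$. Therefore $\zeta$ converges, which improves the last bound to $J=O(\tau)$. Finally, $\zeta'=AJ/\chi$ is bounded, and so $\beta$ converges. ∎

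### 3.2 No-hair theorem

The usual argument [6, 7] multiplies the scalar equation by $\zeta$ or $U_\zeta$, and fails for a double well. We differentiate the equation first, as in Bochner's method, and use (3.3).

**Theorem 1.** *Let $0<\xi\le3/2$. A static solution with $h>0$ between two regular horizons has constant $\zeta$, and is one of the SdS black holes above.*

*Proof.* Put $q=\zeta'/A$, so that $J=\chi q$. The last equation of (3.2) reads $hq'+Bq=U_\zeta$. Using $h\chi'=\chi B$, we obtain

$$
\big[J(U_\zeta-Bq)\big]'=\chi hq'^2+\chi\,(AU_{\zeta\zeta}-B')\,q^2 .
$$

The bracket on the left vanishes at both horizons. By (3.3),

$$
\int_{r_b}^{r_c}\chi A\left[fq'^2+\left(U_{\zeta\zeta}+2U+\frac{2f}{r^2}+f\zeta'^2\right)q^2\right]dr=0. \tag{3.5}
$$

It remains to check that $U_{\zeta\zeta}+2U\ge0$. We have $x_\zeta^2=\frac23x(1+x)$ and $x_{\zeta\zeta}=\frac13(1+2x)$. Since $\Omega>\xi^2$,

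$$
\frac{3}{2\Lambda_u}\left(U_{\zeta\zeta}+2U\right)=3-2\xi+(12\Omega-16\xi)x+28\Omega x^2\ \ge\ 3-2\xi+(12\xi-16)\,\xi x+28(\xi x)^2 .
$$

For $4/3\le\xi\le3/2$, all coefficients on the right are non-negative. For $0<\xi<4/3$, the discriminant in $\xi x$ is $16(9\xi^2-10\xi-5)<0$. Thus (3.5) gives $q=0$. Then (3.2) gives $U_\zeta=0$ and the SdS metric. ∎

The value $3/2$ is natural. On the Nariai limit of the unstable branch, the linearized static equation is $\partial_y[(1-y^2)\partial_yz]=-\frac43\xi z$. It has the regular solution $z=y$ exactly at $\xi=3/2$. We therefore expect hair of the type found in [7] above this value, although we do not prove it.

## 4 Non-linear evolution

We prescribe data on the two future light cones of a sphere of radius $r_0$. The ingoing cone covers $r_1\le r\le r_0$, with $0<r_1<r_0$. The outgoing cone $u=0$ covers $r_0\le r\le L$.

The field $\Phi(r)$ is an arbitrary smooth function on each piece, continuous at $r_0$. The function $f$ is the continuous solution of (2.6) with $f(r_1)=0$, so the innermost sphere is marginally trapped. We call the data *admissible* if

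$$
f>0\ \text{ on }(r_1,r_2),\qquad f(r_2)=0,\qquad\text{for some } r_2>\max(r_0,r_N). \tag{4.1}
$$

In words, the apparent cosmological horizon $r_2$ must exceed the Nariai radius of the stable vacuum.

This is not a smallness condition. The solution of (2.6) is

$$
rf(r)=\int_{r_1}^r(1-s^2U)\exp\left(-\frac12\int_s^rt\,|\Phi'(t)|^2dt\right)ds .
$$

Hence data with $r_0<r_N$ and $r^2U<1$ on $[r_1,r_N)$ are admissible however large their gradients are, and whatever $\Phi$ does beyond $r_N$. The zero $r_2$ exists by (4.3) below.

Let $r=r_-(u)$ be the initial ingoing cone. By the *event horizon* we mean the limiting cone $u=\infty$. Its radii are the limits of $r$ along the ingoing rays that enter the region $f>0$.

**Theorem 2.** *Let $\alpha,\lambda>0$ and $0<\xi\le3/2$. For all admissible data, the following hold.*

1. *The solution exists and is smooth on $0\le u<\infty$, $r_-(u)\le r\le L$.*
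2. *There is an SdS solution $(\zeta_\infty,f_\infty)$, with $\zeta_\infty\in\{0,\pm\zeta_s\}$ and distinct horizon radii $r_b\ge r_1$, $r_c\ge r_2$, to which it converges. Precisely, in the gauge $\beta(u,r_c)=0$ and as $u\to\infty$,*
$$
(\zeta,P,\beta,f)\to(\zeta_\infty,0,0,f_\infty),\qquad \int_u^{u+1}|Q|^2du'\to0,
$$
*uniformly on compact subsets of $r_b<r\le L$.*
3. *The radius of the event horizon is non-decreasing and tends to $r_b$.*
4. *The final state lies on the stable branch whenever*
$$
r_1^2+r_1r_2+r_2^2>\frac{3}{\Lambda_u}. \tag{4.2}
$$

The idea is that the cosmological horizon can grow only by a finite amount, so the flux through it dies out. This makes the solution asymptotically static, first near that horizon and then everywhere outside the black hole. Sec. 3 then identifies the limit.

### 4.1 The cosmological horizon

Consider a smooth solution on $0\le u<T$ with $r_-(u)>r_1$. Choose the gauge $\beta(u,L)=0$, so that $A\le1$ by (2.5a).

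Let $F=1-2m_1/r-\Lambda_sr^2/3$, with $m_1$ fixed by $F(r_1)=0$. Integrate (2.6) along the initial ingoing cone from $r_1$ to $r_-(u)$, and then along the cone $u$. As long as $f\geq0$, we have $d(rf)/dr\le d(rF)/dr$, so $f\le F$. In particular, $F>0$ just above $r_1$, which implies $r_1<r_N$ and $m_1>0$. Each cone therefore has a first zero $r_a(u)$ of $f$, and

$$
0<f\le F<1\ \text{ for } r<r_a(u),\qquad r_a(u)\le r_{\max}<L, \tag{4.3}
$$

where $r_{\max}$ is the largest root of $F$.

Fix $\ell$ with $\max(r_0,r_N)<\ell<r_2$, and call $\ell\le r\le L$ the *strip*. There, (2.3) gives

$$
k\ge cU\ge c\Lambda_s,\qquad |\nabla U|\le Ck. \tag{4.4}
$$

By (2.5b), $rh$ is strictly decreasing in the strip. As long as $r_a>\ell$, it is thus the only zero of $f$ on its cone, and it is simple. From (2.5c) and (2.6),

$$
\frac{dr_a}{du}=\frac{|Q|^2}{2rAk}\bigg|_{r=r_a}\ge0. \tag{4.5}
$$

No zero can appear in $r\le\ell$. Before the first time this happened, we would have $r_a\ge r_2$, so the ingoing ray arriving at the new zero would have $f>0$ just before it. But (2.5c) preserves $f>0$ along ingoing rays.

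Consequently $r_2\le r_a(u)\le r_{\max}$ at all times, with $f>0$ for $r<r_a$ and $f<0$ for $r>r_a$.

### 4.2 Uniform bounds and global existence

**Lemma 2.** *In the strip, $|P|+|\zeta|+|\beta|+|h|\le C$, with $C$ independent of $T$.*

*Proof.* We have $Dr<0$ at $r=\ell$ and $Dr>0$ at $r=L$. An ingoing ray traced backwards from the strip therefore stays in it down to $u=0$. Along such a ray, introduce

$$
ds=Ak\,du,\qquad y=\frac{|Q|}{Ak}.
$$

Equations (2.5c), (2.5d) and (4.4) give

$$
\frac{d(rf)}{ds}=rf+ky^2,\qquad \frac{d|P|}{ds}\le-|P|+C(1+y). \tag{4.6}
$$

We claim that $\int y^2ds\le C$. The ray consists of an initial part with $f<0$, followed by a part with $f\ge0$. Either part may be empty. On the second part, $y^2\le C\,d(rf)/ds$ and $0\le rf\le L$, so the claim holds there.

On the first part, set $p=-rf/k>0$. Then $d(r^2)/ds=p$, so $\int p\,ds\le L^2$. Moreover,

$$
\frac{d\log k}{ds}=\frac{U+r^{-2}}{2k}\frac{dr}{ds}+\frac{U_\zeta}{2k}\frac{Q_1}{Ak}\ge-Cy .
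$$

Hence, for some constant $C_1$,

$$
\frac{dp}{ds}\le p-y^2+Cpy\le p(1+C_1p)-\frac{y^2}{2}. \tag{4.7}
$$

Dropping the last term gives $d\log(1+C_1p)/ds\le C_1p$, so $p$ is bounded in terms of the data. Integrating (4.7) now proves the claim.

The second relation in (4.6) and the Cauchy–Schwarz inequality give

$$
|P(s)|\le|P(0)|+C\int_0^se^{-(s-s')}(1+y)\,ds'\le C .
$$

Then (2.5a) bounds $\beta$.

Next, (2.6) and (4.3) give $\int_\ell^{r_2}r^2U\,dr\le r_2$. So $U$, and hence $|\zeta|$, is bounded at some point of each cone. The bound on $P$ extends this to the whole strip. Integrating (2.5b) from $r_a$ bounds $h$. ∎

To prove global existence we use the standard local theory of the characteristic problem [14]. In double null coordinates the equations form a semilinear wave system in $1+1$ dimensions, linear in the derivatives transversal to each cone. Iteration along characteristics gives a smooth solution in a slab whose thickness is controlled by the $C^1$ size of the data. The boundary $r=L$ is spacelike and needs no condition. It therefore suffices to show that, for finite $T$, the quantities $\Phi,P,Q,\beta,f$ stay bounded and $r_-$ stays away from $r_1$.

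In the region $r\le\ell$, equation (2.5c) gives

$$
|Q|^2\le\frac{|Q|^2}{A}=D(rf)+\frac h2(1-r^2U)\le D(rf-r).
$$

Thus $\int|Q|^2du\le\ell$ along each ingoing ray in this region. Every such ray comes from $u=0$ or from $r=\ell$, so $|\zeta|\le C(1+\sqrt T)$. Gronwall's inequality in (2.5d) then bounds $P$, and (2.5a) bounds $\beta$.

On the initial ingoing cone, $Q=-\frac12rh\,d\Phi/dr$ is bounded by the data. So (2.5e) bounds $Q$ everywhere, and $\rho$ is bounded because its derivatives are. On the same cone $h\le f\le C(r-r_1)$, whence $r_--r_1\ge(r_0-r_1)e^{-Cu}$. This proves part 1.

### 4.3 Late-time behaviour

By monotonicity, the limits

$$
r_c=\lim_{u\to\infty}r_a(u)\in[r_2,L),\qquad a=\lim_{u\to\infty}r_-(u)\ge r_1
$$

exist. We pass to the gauge $\beta(u,r_c)=0$. By Lemma 2, this changes $du$ by a factor bounded above and below. We now have $A\le1$ for $r\le r_c$.

Equation (4.5) and Lemma 2 show that $\int_0^\infty|Q(u,r_a(u))|^2du<\infty$. Integrating (2.5b) and (2.5e) from $r_a$ to $r_c$, we deduce

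$$
h(u,r_c)\to0,\qquad \int_u^{u+1}|Q(u',r_c)|^2du'\to0. \tag{4.8}
$$

Take any sequence $u_n\to\infty$ along which $\zeta(u_n,r_c)$ converges, say to $\zeta_0$. Put

$$
\eta_0(u)=|\zeta(u,r_c)-\zeta_0|+|h(u,r_c)|,\qquad \eta(u)=\eta_0(u)+|Q(u,r_c)| .
$$

Recall that $\partial_u\Phi=Q/r+hP/2$. By (4.8), on the *windows* $|u-u_n|\le T$, for any fixed $T$, we have $\eta_0\to0$ uniformly and $\eta\to0$ in $L^2$.

Let bars denote the static solution of Sec. 3.1 with horizon data $(r_c,\zeta_0)$, defined on $I$. Set $w=|P-\bar P|$.

**Lemma 3.** *For every $T$, we have $w\to0$ as $n\to\infty$, uniformly for $|u-u_n|\le T$ and $r$ in compact subsets of $I\cap(a,L]$.*

*Proof.* Fix a compact subinterval of $I\cap(a,L]$ with $r_c$ in its interior. Suppose that, on some cone, $w$ is at most a fixed constant between $r_c$ and $r$. Integrate successively $\partial_r\zeta=P_1$, (2.5a), (2.5b) and (2.5e) from $r_c$, subtracting the static equations. With $\omega=|\int_{r_c}^rw\,dr|$, this gives

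$$
|\zeta-\bar\zeta|+|\beta-\bar\beta|+|h-\bar h|\le C(\eta_0+\omega),\qquad |Q-\bar Q|\le C(\eta+\omega). \tag{4.9}
$$

In the last estimate, the connection (2.4) contributes the source $-\gamma P_2\bar Q^\perp$, which is $O(w)$ because $\bar P_2=0$.

Subtracting the static version of (2.5d) gives

$$
\begin{aligned}
\nabla_D(P-\bar P)={}&-Ak(P-\bar P)-(Ak-\bar A\bar k)\bar P-\frac{Q-\bar Q}{r^2}-\frac12\left(A\nabla U-\bar A\,\overline{\nabla U}\right)\\
&+\frac12(h-\bar h)\bar P'-\frac{\gamma Q_2}{r}\bar P^\perp .
\end{aligned}
$$

Since $\bar Q_2=0$, the bounds (4.9) yield

$$
Dw\le-Ak\,w+C(\eta+\omega). \tag{4.10}
$$

*Near the horizon.* For small $\delta$, the band $|r-r_c|\le\delta$ lies in the strip. There $w\le C$ and $Ak\ge c$, with constants independent of $\delta$. At late times $r_a>r_c-\delta$, so ingoing rays traced backwards remain in the band. Define the finite number

$$
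E=\sup_T\ \limsup_{n\to\infty}\ \sup\{w:\ |u-u_n|\le T,\ |r-r_c|\le\delta\}.
$$

Integrate (4.10) along a ray over the preceding time $S$. This involves only the window of size $T+S$, on which $\int\eta\,du\to0$. Therefore

$$
E\le Ce^{-cS}+C\delta E,
$$

with $C$ independent of $S$ and $\delta$. Choosing $C\delta<1$ and letting $S\to\infty$ gives $E=0$.

*Away from the horizon.* Let $r'\in I$ with $a<r'<r_c-\delta$, and choose $c$ so that $\bar h\ge2c$ on $[r',r_c-\delta]$. For $\sigma$ in this interval, let $e_n(\sigma)$ be the maximum of $w$ on the trapezoid

$$
\sigma\le r\le r_c-\delta,\qquad -T-\frac2c(r-r')\le u-u_n\le T .
$$

The function $e_n$ is continuous, and $e_n(r_c-\delta)\to0$ by the previous step.

By (4.9), there is $\varepsilon>0$ such that, for large $n$, the bound $e_n(\sigma)\le\varepsilon$ implies $h>c$ on the trapezoid. In that case, both the outgoing segment and the backward ingoing ray from any of its points stay inside it until they reach $r_c-\delta$. Integrating (4.10) with $r$ as parameter gives

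$$
e_n(\sigma)\le o(1)+C\int_\sigma^{r_c-\delta}e_n(r)\,dr .
$$

Gronwall's inequality gives $e_n(\sigma)=o(1)$, uniformly in $\sigma$. By continuity, the value $\varepsilon$ is never reached for large $n$, so $e_n(r')\to0$.

For $r>r_c+\delta$ we have $\bar h<0$, and backward rays again move towards the band. The same argument applies with the trapezoid reflected in $r$. ∎

By (4.9), the functions $\zeta,\beta,h$ also converge uniformly on the windows, and $Q$ converges in $L^2$.

We next show that $r_b=\inf I$ satisfies $r_b\ge a$. Otherwise $a\in I$ and $\bar h(a)>0$. Since $\partial_r(rh)\le1$, at late times we have

$$
r_-\,h(u,r_-)\ge(a+\varepsilon)\,h(u,a+\varepsilon)-\varepsilon .
$$

For small fixed $\varepsilon$, the right side is bounded below by a positive constant on all late windows. Then $dr_-/du=-h/2\le-c$ on those windows, which contradicts the convergence of $r_-$.

Thus $r_b\ge a\ge r_1>0$, and Lemma 3 covers all of $(r_b,r_c)$. Passing to the limit in (4.3) gives $\bar f\le1$ there. Lemma 1 and Theorem 1 now show that the static solution is SdS, with $\zeta_0\in\{0,\pm\zeta_s\}$ and $I=(r_b,\infty)$.

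The limit points of the bounded continuous function $\zeta(u,r_c)$ form a connected set. We have shown that this set is finite, so it is a single point $\zeta_\infty$. Every sequence $u_n$ therefore gives the same limit, which proves part 2.

Finally, (3.1) gives

$$
\frac{3}{U(\zeta_\infty)}=r_b^2+r_br_c+r_c^2\ge r_1^2+r_1r_2+r_2^2 .
$$

Under (4.2) this excludes $\zeta_\infty=0$, which proves part 4.

### 4.4 The event horizon

It remains to show that the event horizon reaches the radius $r_b$ seen from outside. Ingoing rays do not cross, so their limiting radii are non-decreasing. These radii are at most $r_b$, because at late times $h$ is bounded below on compact subsets of $(r_b,r_c)$. If $a=r_b$ we are done, so assume $a<r_b$.

First, we show that

$$
A(u,r)\to0\qquad\text{for each } r\in(a,r_b). \tag{4.11}
$$

Suppose instead that $A(u_n,r)\ge c$ along some sequence. By (2.5a), $\int_r^{r_c}|P|^2dr$ is bounded on these cones, so the functions $\zeta(u_n,\cdot)$ are equicontinuous. They tend to $\zeta_\infty$ to the right of $r_b$, and $r_b^2U(\zeta_\infty)<1$. Equation (2.5b) then gives $\partial_r(rh)\ge c$ on a fixed neighbourhood of $r_b$. Since $h>0$, this bounds $h$ away from zero just to the right of $r_b$. That contradicts $h\to f_\infty$.

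We now improve (4.11) to exponential decay. Fix $a<r'<r''<r_b$, and put $r_+=r_b+\delta$ with $\delta$ small. Integrating (2.7) from $r\in[r',r'']$ to $r_+$ gives

$$
2\partial_u\beta(r)\le2\partial_u\beta(r_+)-B(r_+)+B(r)+\frac{2}{r_1}\int_{r'}^{r_+}|P||Q|\,dr. \tag{4.12}
$$

We average this inequality over $r\in[r',r'']$ and over a long time interval.

The first term on the right averages to zero, because $\beta(u,r_+)$ is bounded. By part 2, the second tends to $-f_\infty'(r_b)+O(\delta)$. The third satisfies $B\le\partial_rA+2A/r$, since $f\le1$, so its average is at most $o(1)$ by (4.11).

For the last term, (2.5a), (2.6) and (A.1) give

$$
\int_{r'}^{r_+}A|P|^2dr\le\frac2{r_1},\qquad \int_{r'}^{r_+}r^2f|P|^2dr\le2L,\qquad \frac{|Q|^2}{A}=\partial_u(rf)+\frac14r^2hf|P|^2 .
$$

Moreover, $h\le C\delta+o(1)$ on $[r',r_+]$. Indeed, $h\le A(u,r_b-\delta)\to0$ for $r\le r_b-\delta$, and $\partial_r(rh)\le1$ beyond that radius. The time average of $\int|Q|^2A^{-1}dr$ is therefore at most $C\delta+o(1)$. By the Cauchy–Schwarz inequality, the average of the last term in (4.12) is at most $C\sqrt\delta+o(1)$.

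Since $\beta$ is non-decreasing in $r$ and $\delta$ is arbitrary, we conclude that

$$
\limsup_{u\to\infty}\frac{\beta(u,r')}{u}\le-\frac12f_\infty'(r_b)<0 .
$$

Hence $h\le Ce^{-cu}$ for $r\le r'$. The ingoing ray through $(u,r')$ then ends at a radius of at least $r'-Ce^{-cu}$. Letting $u\to\infty$ and then $r'\uparrow r_b$ proves part 3, and completes the proof of Theorem 2. ∎

## 5 Non-linear stability and the transition

Throughout this section, $0<\xi\le3/2$.

### 5.1 The stable black holes

A stable black hole has $r_b<r_N<r_c$ and $r_b^2+r_br_c+r_c^2=3/\Lambda_s>3/\Lambda_u$. Its horizons are simple zeros of $f$, so (4.1) and (4.2) hold for all $C^1$-close data. All such data relax to the stable branch, for every subextremal mass and every $\alpha,\lambda>0$.

More generally, all data satisfying (4.1) and (4.2) do so. The function $r-\Lambda_sr^3/3$ increases below $r_N$ and decreases above it. The inequalities $r_b\ge r_1$ and $r_c\ge r_2$ therefore bound the final mass:

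$$
r_1-\frac{\Lambda_s}{3}r_1^3\ \le\ 2m_\infty\ \le\ r_2-\frac{\Lambda_s}{3}r_2^3. \tag{5.1}
$$

For a small perturbation of a stable black hole of mass $m$, both bounds are close to $2m$.

If $\alpha\lambda\le\xi^2/2$, then $r_N^2\ge3/\Lambda_u$, and (4.2) is automatic. In this range, which contains the regime $\alpha\lambda\ll\xi^2$ favoured by inflation [2, 3], *every* admissible solution ends on the stable branch.

### 5.2 Decay of the unstable black holes

An unstable black hole saturates (4.2), so a small perturbation can make the inequality strict. Let $f_u$ be its metric function, $m_u$ its mass, and $r_b^u,r_c^u$ its horizon radii. The condition $f_u(r_N)>0$ reads

$$
6m_u\sqrt{\Lambda_s}<2-\frac{\xi^2}{\alpha\lambda}. \tag{5.2}
$$

**Corollary.** *Let $m_u>0$ satisfy (5.2). Let $z(r)$ be any smooth function with*

$$
\mathcal E[z]=\int_{r_b^u}^{r_c^u}r^2\left(f_uz'^2-\frac43\xi\Lambda_uz^2\right)dr<0,
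$$

*for example $z=1$. Take data with $r_1=r_b^u<r_0<r_N$, $\zeta=\epsilon z$ and constant $\rho$. For all sufficiently small $\epsilon\ne0$, the solution converges to a stable black hole with $r_b\ge r_b^u$ and $r_c>r_c^u$.*

*Proof.* We have $U(\epsilon z)=\Lambda_u(1-\frac23\xi\epsilon^2z^2)+O(\epsilon^4)$. So (2.6) gives $f=f_u+O(\epsilon^2)$ in $C^1$, and hence $f>0$ on $(r_1,r_N]$. Integrating (2.6) also gives

$$
r_c^u\,f(r_c^u)=-\frac{\epsilon^2}{2}\,\mathcal E[z]+O(\epsilon^4)>0 .
$$

Beyond $r_N$, the function $f$ can cross zero only downwards. The data are therefore admissible, with $r_2>r_c^u$. By (3.1) they satisfy (4.2), and Theorem 2 applies. ∎

This is the transition proposed in [3], and it requires no tunnelling. The field $\rho$ stays constant, so the Jordan metric and $\phi$ converge as well. By (5.1), the mass increases by at least $(\Lambda_u-\Lambda_s)(r_b^u)^3/6$, however small $\epsilon$ is.

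The corollary also removes the need for a matching prescription in the Euclidean comparison. In Einstein frame variables, the on-shell action found in [3] equals $-8\pi^2(r_b^2+r_c^2)$ on both branches. Since $r_b\ge r_b^u$ and $r_c>r_c^u$, the black hole actually reached has strictly smaller action than the initial one.

## 6 Conclusions

For $0<\xi\le3/2$, we have shown that every admissible spherically symmetric solution of the scale-invariant model settles down to an SdS black hole. Inequality (4.2) selects the stable branch from the initial data alone. Under (5.2), arbitrarily small perturbations of the unstable black hole satisfy it.

The convergence proof uses only (2.3), the inequality $U_{\zeta\zeta}+2U\ge0$, and the discreteness of the critical points of $U$. It therefore also covers the Einstein–Klein–Gordon system with $\Lambda>0$ and any positive mass. For $\xi>3/2$ it still gives global existence, and shows that every late-time limit is static with two regular horizons.

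Several questions remain open. We have not treated non-spherical data, obtained a rate of convergence, or shown that the fields converge on the event horizon itself. When $\rho$ is not constant, we control only its derivatives, so Jordan frame convergence holds up to a time-dependent choice of overall scale. Finally, (5.2) requires $\alpha\lambda>\xi^2/2$. For smaller $\alpha\lambda$, our theorem describes the evolution once the cosmological horizon exceeds $r_N$, but we have not proved that a slightly perturbed unstable black hole reaches that stage.

## A Derivation of the reduced equations

The inverse metric has $g^{uu}=0$, $g^{ur}=-1/A$ and $g^{rr}=f$. The relevant components of $G_{\mu\nu}=T_{\mu\nu}$ are

$$
G_{rr}=\frac2r\partial_r\beta=|P|^2,\qquad G^u{}_u=\frac{\partial_r(rf)-1}{r^2}=-\frac12f|P|^2-U,
$$

$$
G^r{}_u=-\frac{\partial_u(rf)}{r^2}=\partial_u\Phi\cdot\left(fP-\frac{\partial_u\Phi}{A}\right).
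$$

The first two give (2.5a), (2.5b) and (2.6). Substituting $\partial_u\Phi=Q/r+hP/2$ in the third gives

$$
\partial_u(rf)=\frac{|Q|^2}{A}-\frac14r^2hf|P|^2, \tag{A.1}
$$

which together with (2.6) is (2.5c).

The scalar equation is $\Box\Phi=\nabla U$, where the covariant wave operator satisfies

$$
A\,\Box\Phi=-2\nabla_DP-\frac{2Q}{r^2}+\frac{\partial_r(rh)}{r}P .
$$

This gives (2.5d). The relation $\nabla_r(D\Phi)=\nabla_DP-\frac12(\partial_rh)P$ then gives (2.5e). The angular Einstein equation follows from the Bianchi identity.

To prove (2.7), take the scalar product of (2.5d) with $2rP$ and use $\partial_r(rh)=-2rAk$. The result is

$$
2\partial_u\partial_r\beta=\partial_u(r|P|^2)=\partial_r\!\left(\tfrac12rh|P|^2\right)-rAk|P|^2-rA\,\partial_rU-\frac2rP\cdot Q .
$$

From (2.5a) and (2.5b) we also have

$$
\partial_r(2Ak)=rAk|P|^2+rA\,\partial_rU+A\left(U+\frac1{r^2}\right),\qquad \partial_r\!\left(\frac hr\right)=A\left(\frac1{r^2}-U\right)-\frac{2h}{r^2}.
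$$

Combining these three relations with the definition of $B$ yields (2.7).
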